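\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\jt}{\langle t\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large NONCOMMUTATIVE MAXWELL-CHERN-SIMONS THEORY:\\
AN EXACT MAP TO THE FREE SELF-DUAL MODEL\\
AND THE ONSET OF SCATTERING}
\vskip 2cm
Abstract:
\end{center}
Classical noncommutative Maxwell-Chern-Simons theory with $\theta^{0i}=0$ is mapped, without expanding in $\theta$, to the free Self-Dual model in ordinary spacetime. The map is analytic and invertible, and it carries over the symplectic structure, the Hamiltonian and the time evolution. It exists for localized fields of any given size if $\theta$ is small, and for any $\theta$ if the fields are small. Its incoming and outgoing versions agree to $O(\theta)$, where we find a covariant formula, and differ at $O(\theta^2)$. Scattering is therefore absent at first order and present at second order. No local map exists, even at first order.

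\newpage

In this Letter we determine in what sense, and to what order, the Non-Commutative (NC) Maxwell-Chern-Simons (MCS) theory in 2+1 dimensions is free. Ordinary MCS theory \cite{djt} is equivalent to the Self-Dual (SD) model, which describes one free massive mode \cite{dj}. Ghosh \cite{g} proposed that NC MCS theory is equivalent to the same ordinary SD model to first order in the noncommutativity parameter. We construct a canonical equivalence that is exact in this parameter. Such an equivalence does not by itself exclude scattering, since the free fields seen in the far past and the far future may differ. We prove that they first differ at second order. We also prove that the equivalence cannot be local, so that the particular map of \cite{g} has to be replaced.

As in \cite{g}, time is a commuting coordinate: $\theta^{0i}=0$ and $\theta^{12}=\theta$. The full Moyal product is kept. It enters through the Lie bracket $[v,w]\equiv-i(v*w-w*v)$, for which
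\begin{equation}
[e^{i\vec p\cdot\vec x},e^{i\vec q\cdot\vec x}]=c(\vec p,\vec q)\,e^{i(\vec p+\vec q)\cdot\vec x},\qquad
c(\vec p,\vec q)=-2\sin\frac{\theta\,\vec p\wedge\vec q}{2},
\label{c}
\end{equation}
with $\vec p\wedge\vec q=\epsilon_{ij}p^iq^j$.

Most earlier work on the duality uses the Seiberg-Witten map \cite{sw}. Dayi \cite{dayi} studied a dual action up to $O(\theta^2)$. Guimar\~aes et al.\ \cite{gui} observed that the field equations had not been compared in \cite{g}, and obtained an $O(\theta)$ dual with a cubic interaction. Harikumar and Rivelles \cite{hr} also found an interacting dual, and argued that their procedure extends order by order. Without expanding in $\theta$, Mariz et al.\ \cite{mar} rewrote the theory as a massive vector coupled to a Chern-Simons field. Whether the theory is dual to an NC version of the SD model has been answered in both ways \cite{bot,mar,hr}.

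The duals of \cite{dayi,gui,hr,mar} all contain interaction terms. Their presence does not decide whether a further change of variables removes them, and for this one has to study the solutions. We use normal forms \cite{sh} and wave operators, a method known for small solutions of local Klein-Gordon equations in the plane \cite{st}. On the Moyal plane, wave operators have been constructed for a scalar nonlinear Schr\"odinger equation \cite{dg}. We know of no earlier construction for an NC gauge theory.

We take $g^{\mu\nu}={\rm diag}(1,-1,-1)$ and $\epsilon^{012}=\epsilon_{12}=1$. Rescaling $x$ and $A$ sets the topological mass $m>0$ to one, so that $\theta$ stands for $m^2\theta^{12}$. Write
$$
(\curl v)^\mu=\epsilon^{\mu\nu\rho}\partial_\nu v_\rho,\qquad
J^\mu(v,w)=\epsilon^{\mu\nu\rho}[v_\nu,w_\rho].
$$
The form $\int d^2x\,u\cdot J(v,w)$ is totally symmetric. The two Lagrangians are
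\begin{align}
{\cal L}_{MCS}&=-\tfrac12f\cdot f+\tfrac12A\cdot\curl A+\tfrac16A\cdot J(A,A),\label{mcs}\\
{\cal L}_{SD}&=\tfrac12h\cdot h-\tfrac12h\cdot\curl h,\label{sd}
\end{align}
where $f=\curl A+\frac12J(A,A)$ is the dual of the NC field strength $F_{\mu\nu}$. With the shifted connection $a=A-f$ of \cite{mar}, the field equations of (\ref{mcs}) are
\begin{equation}
(1-\curl)f=J(a+f,f),\qquad \curl a=\tfrac12J(f,f)-\tfrac12J(a,a).
\label{eom}
\end{equation}
In terms of $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, they consist of the constraints
\begin{equation}
C_1\equiv F_{12}-f_0=0,\qquad C_2\equiv\epsilon_{ij}D_if_j-f_0=0,
\label{con}
\end{equation}
and the evolution equations
\begin{equation}
F_{0j}=-\epsilon_{jl}f_l,\qquad D_0f_j=D_jf_0-\epsilon_{jl}f_l,\qquad D_0f_0=D_if_i.
\label{evo}
\end{equation}
The last one is the Bianchi identity. If $A$ and $f$ are treated as independent, (\ref{evo}) gives $D_0C_1=0$ and $D_0C_2=[C_1,f_0]$, so the constraints are preserved.

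The canonical momenta are $\pi^j=\epsilon_{ij}(f_i-\frac12A_i)$. Put $\sigma(v,w)=\int d^2x\,\epsilon_{ij}v_iw_j$. The conserved symplectic forms and Hamiltonians are
\begin{equation}
\begin{aligned}
\sigma_{MCS}&=\sigma(\delta f,\delta'f)-\sigma(\delta a,\delta'a),&
H_{MCS}&=\tfrac12\int d^2x\,(f_0^2+f_if_i),\\
\sigma_{SD}&=\sigma(\delta h,\delta'h),&
H_{SD}&=\tfrac12\int d^2x\,(h_0^2+h_ih_i).
\end{aligned}
\label{ham}
\end{equation}
We choose the gauge $\partial_ia_i=0$, which is justified below. In this gauge $\sigma(\delta a,\delta'a)=0$, because $\delta a_i$ is transverse and $\epsilon_{ij}\delta'a_j$ is longitudinal.

The free SD equations are $\dot h=Lh$ and ${\cal G}h=0$, where
$$
(Lh)_0=\partial_ih_i,\qquad (Lh)_j=\partial_jh_0-\epsilon_{jl}h_l,\qquad
{\cal G}h=h_0-\epsilon_{ij}\partial_ih_j.
$$
The symbol of $iL$ is Hermitian, with eigenvalues $0$ and $\pm\omega$, where $\omega=(1+\vec p^{\,2})^{1/2}$. The projectors $\Pi_\pm=\frac12[(iL/\omega)^2\pm iL/\omega]$ and all their derivatives in $\vec p$ are bounded. Since $L{\cal G}^\dagger=0$ and ${\cal G}{\cal G}^\dagger=1-\Delta$, the operator $P=\Pi_++\Pi_-$ projects on $\ker{\cal G}$, the SD phase space. We write $U(t)=e^{tL}$.

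We use $u=Pf$ as the independent variable of the NC theory. The constraints, the gauge condition and its preservation in time read
\begin{equation}
\begin{aligned}
f-u&={\cal G}^\dagger(1-\Delta)^{-1}\epsilon_{ij}[a_i+f_i,f_j],\\
a_i&=-\epsilon_{ij}\partial_j\Delta^{-1}\big([f_1,f_2]-[a_1,a_2]\big),\\
a_0&=\partial_j\Delta^{-1}\big([a_0,a_j]-[f_0,f_j]\big).
\end{aligned}
\label{ell}
\end{equation}
Set $y=(f-u,a)$ and identify $u$ with $(u,0)$. Then (\ref{ell}) and the projection by $P$ of the last two equations in (\ref{evo}) take the form
\begin{equation}
y=K(u+y,u+y),\qquad \dot u=Lu+N,\qquad N=B(u+y,u+y).
\label{red}
\end{equation}
Here $K$ and $B$ are symmetric bilinear operators. Explicitly,
$$
N=P\big([A_i,f_i]-[A_0,f_0],\ [A_j,f_0]-[A_0,f_j]\big).
$$

Two facts make (\ref{red}) tractable. The bracket vanishes at zero total momentum, which cancels the Coulomb poles in (\ref{ell}). Also, a particle cannot decay into two particles of its own mass, which allows the quadratic part of $N$ to be removed.

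To use these facts we need norms. Let $\chi$ be smooth and supported in $(-1,1)^2$, with $\sum_{\alpha\in\mathbb Z^2}\chi(\vec p-\alpha)=1$. Put $\langle\alpha\rangle=(1+|\alpha|^2)^{1/2}$ and
$$
v_\alpha=\chi(-i\nabla-\alpha)v,\qquad
\|v\|_{r,s}=\sum_\alpha\langle\alpha\rangle^s\|v_\alpha\|_{L^r},\qquad
\|v\|_E=\|v\|_{2,14}.
$$
These are modulation space norms \cite{wh}, whose compatibility with the Moyal product goes back to Sj\"ostrand \cite{sj}. Bernstein's inequality gives $\|v\|_{r',s}\le C\|v\|_{r,s}$ for $r'\ge r$. Fields may be complex, so that Cauchy's estimates are available; all maps between phase spaces constructed below preserve reality. We fix an arbitrary $\theta_0$ and take $|\theta|\le\theta_0$. Constants $C$ depend only on $\theta_0$.

Consider a bilinear operator $Z$ with momentum kernel $b(\vec p,\vec q)\,c(\vec p,\vec q)$. Suppose that $b$ and its derivatives up to third order are bounded by $C\min(\omega_p,\omega_q)^4$. The operator $B$ is of this type. We claim that, for $\kappa=0,1$ and $5\le s\le14$,
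\begin{align}
\|Z(v,w)\|_{r,s-\kappa}&\le C|\theta|^\kappa\big(\|v\|_{r_1,s}\|w\|_{r_2,5}+\|w\|_{r_3,s}\|v\|_{r_4,5}\big),\label{Z}\\
\|K(v,w)\|_{r,s}&\le C|\theta|\,\big(\|v\|_{r_1,s}\|w\|_{r_2,5}+\|w\|_{r_3,s}\|v\|_{r_4,5}\big).\label{K}
\end{align}
All exponents lie in $[6/5,6]$, with $1/r\le1/r_1+1/r_2$ and $1/r\le1/r_3+1/r_4$.

By symmetry it is enough to treat $v_\alpha,w_\beta$ with $|\alpha|\ge|\beta|$. Write $\vec p=\alpha+\vec p\,'$ and $\vec q=\beta+\vec q\,'$. For $|\tau|\le1$, the phase $e^{i\tau\theta\vec p\wedge\vec q/2}$ is the product of a constant, two factors that merely translate $v_\alpha$ and $w_\beta$, and $e^{i\tau\theta\vec p\,'\wedge\vec q\,'/2}$. Multiply the last factor by $b$ and by a smooth cutoff in $(\vec p\,',\vec q\,')$. The result has $H^3(\mathbb R^4)$ norm at most $C\langle\beta\rangle^4$, so its Fourier transform obeys the same bound in $L^1$. The operator with kernel $b\,e^{i\tau\theta\vec p\wedge\vec q/2}$ is thus a superposition of products of translates of $v_\alpha$ and $w_\beta$, with total weight at most $C\langle\beta\rangle^4$. Its output has momentum within a bounded distance of $\alpha+\beta$. Since $c$ is a combination of two such phases, the H\"older and Bernstein inequalities and summation give (\ref{Z}) for $\kappa=0$.

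For $\kappa=1$ use
\begin{equation}
c(\vec p,\vec q)=-\frac\theta2\,\vec p\wedge\vec q\int_{-1}^1d\tau\,e^{i\tau\theta\vec p\wedge\vec q/2},
\label{sinc}
\end{equation}
which costs a factor $\langle\alpha\rangle\langle\beta\rangle$. In $K$ the bracket is followed by a multiplier $\mu(\vec k)$, with $\vec k=\vec p+\vec q$, of the form $k_i/\vec k^{\,2}$, $k_i/\omega_k^2$ or $1/\omega_k^2$. Write $\vec p\wedge\vec q=\vec k\wedge\vec q$ in (\ref{sinc}). By Mikhlin's theorem $k_j\mu(\vec k)$ is bounded on $L^r$. Only a factor $\langle\beta\rangle$ is lost, and (\ref{K}) follows.

We can now solve the constraints. By (\ref{K}) there is a $\delta_0>0$ such that, for $|\theta|\|u\|_E<\delta_0$, the first equation in (\ref{red}) is a contraction on $|\theta|\|y\|_E\le\delta_0$. Its solution $y(u)$ is analytic. Write the equation as $y=K(u,u)+K(2u+y,y)$. For small $\delta_0$, the operator $K(2u+y,\cdot)$ has norm at most $1/2$ in each of the norms in (\ref{K}). Hence
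\begin{equation}
\|y\|_{r,s}\le2\|K(u,u)\|_{r,s}\le\|u\|_{r,s}.
\label{y}
\end{equation}

No equation has been lost in (\ref{red}). The velocity $(\dot f,\dot a_i)$ prescribed by (\ref{evo}) preserves the constraints, and it preserves the gauge by the last line of (\ref{ell}). It therefore solves the linearization of the first two lines of (\ref{ell}), with $P\dot f=\dot u$. The same contraction, in the norm $\|\cdot\|_{2,13}$, shows that this linear problem has only one solution. The prescribed velocity is thus the actual one.

The same estimates justify the gauge. If $\delta a_i=\partial_i\lambda+[a_i,\lambda]$ preserves it, then $\nabla\lambda=-\nabla\Delta^{-1}[a_i,\partial_i\lambda]$, and (\ref{K}) forces $\nabla\lambda=0$. To reach the gauge from smooth localized data, put $\rho=\partial_ia_i$ and $\nu=\|a\|_{3/2,15}$, both evaluated on the given data. For $0\le\tau\le1$ run the gauge flow
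\begin{gather*}
\partial_\tau a_i=\partial_i\lambda+[a_i,\lambda],\qquad \partial_\tau f=[f,\lambda],\\
\nabla\lambda=-\nabla\Delta^{-1}\big(\rho+[a_i,\partial_i\lambda]+(1-\tau)[\rho,\lambda]\big).
\end{gather*}
Sobolev's inequality gives $\|\lambda\|_{6,14}\le C\|\nabla\lambda\|_{3/2,14}$. When $|\theta|\nu e^{C\nu}$ is small, (\ref{K}) solves the last equation with $\|\nabla\lambda\|_{3/2,14}\le C\nu$, and (\ref{Z}) keeps $\|a\|_{3/2,14}\le C\nu e^{C\nu}$. The norm $\|f\|_{6/5,14}$ grows at most by a factor $e^{C\nu}$. The function $\psi=\partial_ia_i-(1-\tau)\rho$ obeys $\partial_\tau\psi=[\psi,\lambda]$ and vanishes initially. So the gauge is reached at $\tau=1$.

Next we remove the quadratic term, following Shatah \cite{sh}. Let $p_1,p_2$ be on-shell momenta with energies $\varepsilon_1\omega_1$ and $\varepsilon_2\omega_2$ of either sign. Put $k=p_1+p_2$ and $\gamma=p_1\cdot p_2$. Then
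\begin{equation}
(k^0-\omega_k)(k^0+\omega_k)=k^2-1=1+2\gamma.
\label{den}
\end{equation}
Suppose $\omega_1\ge\omega_2$. We have $|\gamma|\ge\omega_1\omega_2-|\vec p_1||\vec p_2|\ge\max(1,\omega_1/(2\omega_2))$, and hence $|1+2\gamma|\ge\omega_1/(2\omega_2)$. Each factor on the left of (\ref{den}) has modulus at most $4\omega_1$, so each has modulus at least $1/(8\omega_2)$. The derivatives of $\omega$ are bounded. Therefore the symmetric operator with kernel
\begin{equation}
Q=\sum_{\varepsilon,\varepsilon_1,\varepsilon_2=\pm}
\frac{i\,\Pi_\varepsilon(\vec k)\,B\big(\Pi_{\varepsilon_1}(\vec p_1)\,\cdot\,,\Pi_{\varepsilon_2}(\vec p_2)\,\cdot\,\big)}
{\varepsilon_1\omega_1+\varepsilon_2\omega_2-\varepsilon\omega_k}
\label{Q}
\end{equation}
satisfies (\ref{Z}). By construction $2Q(Lu,u)-LQ(u,u)=B(u,u)$, so that
\begin{equation}
(\partial_t-L)\big(u-Q(u,u)\big)=T,\qquad T=B(2u+y,y)-2Q(u,N).
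\label{nf}
\end{equation}

Let $g$ denote any of $y$, $N$ and $Q(u,u)$. From (\ref{Z}), (\ref{K}) and (\ref{y}), for $6\le s\le14$,
\begin{align}
\|g\|_{r,s-\kappa}&\le C|\theta|^\kappa\|u\|_{r_1,s}\|u\|_{r_2,5},
&&\tfrac1r\le\tfrac1{r_1}+\tfrac1{r_2},\label{g}\\
\|T\|_{r,s-2\kappa}&\le C|\theta|^{2\kappa}\|u\|_{r_1,s}\|u\|_{6,6}^2,
&&\tfrac1r\le\tfrac1{r_1}+\tfrac13,\quad r_1\ge2.\label{T}
\end{align}
To get (\ref{T}), apply (\ref{Z}) with $w=y$ or $N$, and with $r_2=3$, $r_4=6$, $1/r_3=1/r_1+1/6$. Then use (\ref{g}) on $w$.

The decay in time comes from the standard Klein-Gordon estimate \cite{br,wh}. If the Fourier transform of $v$ is supported in $|\vec p\,|\le\Lambda$, with $\Lambda\ge1$, then
\begin{equation}
\|e^{\pm it\omega}v\|_{L^6(\mathbb R^2)}\le C\Lambda^{4/3}\jt^{-2/3}\|v\|_{L^{6/5}(\mathbb R^2)}.
\label{kg}
\end{equation}
In the manner of Strauss \cite{str}, we build the decay into the phase space. Let $X$ be the Banach space of fields $\phi=P\phi$ with norm
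$$
\|\phi\|_X=\max(\|\phi\|_E,\|\phi\|_W),\qquad
\|\phi\|_W=\sup_t\,\jt^{2/3}\|U(t)\phi\|_{6,6}.
$$
For $v=Pv$ we have
\begin{equation}
\|U(-t)v\|_W\le C\big(\|v\|_{6/5,8}+\jt^{2/3}\|v\|_{2,6}\big).
\label{W}
\end{equation}
Indeed, $U(t'-t)v$ is bounded by (\ref{kg}) when $|t'|\ge2|t|$, and by Bernstein's inequality and unitarity otherwise. In particular $\|Pv\|_X\le C\|v\|_{6/5,14}$, so $X$ contains all Schwartz data.

Now pass to the interaction picture, $u=U(t)\phi$. By definition $\|u\|_{6,6}\le\jt^{-2/3}\|\phi\|_W$. Interpolating with $\|u\|_{2,14}=\|\phi\|_E$ by H\"older's inequality gives
$$
\|u\|_{3,10}\le\jt^{-1/3}\|\phi\|_X,\qquad \|u\|_{4,8}\le\jt^{-1/2}\|\phi\|_X.
$$
With $\kappa=0$, (\ref{g}) and (\ref{T}) yield
\begin{equation}
\|g\|_E\le C\jt^{-2/3}\|\phi\|_W\|\phi\|_E,\qquad
\|T\|_E\le C\jt^{-4/3}\|\phi\|_W^2\|\phi\|_E.
\label{hi}
\end{equation}
With $\kappa=1$, take $(r_1,r_2)=(2,3)$ and $(4,4)$ in (\ref{g}), and $r_1=2$ and $4$ in (\ref{T}):
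\begin{equation}
\begin{aligned}
\|g\|_{6/5,13}&\le C|\theta|\jt^{-1/3}\|\phi\|_X^2,&
\|g\|_{2,7}&\le C|\theta|\jt^{-1}\|\phi\|_X^2,\\
\|T\|_{6/5,12}&\le C\theta^2\jt^{-4/3}\|\phi\|_X^3,&
\|T\|_{2,6}&\le C\theta^2\jt^{-11/6}\|\phi\|_X^3.
\end{aligned}
\label{mid}
\end{equation}
Then (\ref{W}) gives
\begin{equation}
\begin{aligned}
\|U(-t)Q(u,u)\|_W&\le C|\theta|\jt^{-1/3}\|\phi\|_X^2,\\
\|U(-t)T\|_W&\le C\theta^2\jt^{-7/6}\|\phi\|_X^3.
\end{aligned}
\label{lo}
\end{equation}
The bounds (\ref{hi}) are linear in $\|\phi\|_E$, and the bounds (\ref{lo}) are small with $\theta$. This combination is what admits large fields.

The equation $\dot\phi=U(-t)N$ is an ordinary differential equation in $X$, on the domain $|\theta|\|\phi\|_E<\delta_0$. Its right side is analytic in $\phi$, continuous in $t$ and bounded on bounded sets, by (\ref{W}) and the case $\|N\|_{6/5,14}\le C\|u\|_E^2$ of (\ref{g}). It has unique local solutions, analytic in the data. By (\ref{nf}) they obey
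\begin{equation}
\phi(t)-\phi(\tau)=\Big[U(-t')Q(u,u)\Big]_{t'=\tau}^{t'=t}+\int_\tau^tdt'\,U(-t')T.
\label{duh}
\end{equation}

Let $\|\phi(\tau)\|_X<R$ at some time $\tau$, with $R$ arbitrary. Consider an interval around $\tau$ on which the solution exists and $\|\phi\|_W\le2R$. Choose $t_0(R)$ so large that (\ref{hi}) gives $\|Q(u,u)\|_E\le\frac12\|u\|_E$ for $|t|\ge t_0$. For $|t|\le t_0$, apply Gronwall's inequality to $\dot\phi=U(-t)N$, using (\ref{hi}). On each of the two remaining half-lines apply it to $\|u-Q(u,u)\|_E$, using (\ref{nf}) and the integrability of $\jt^{-4/3}$. We obtain
$$
\|\phi(t)\|_E\le RM(R),
$$
with an increasing function $M\ge2$ that is independent of $\theta$, $\tau$ and the interval. From (\ref{lo}) and (\ref{duh}),
$$
\|\phi(t)\|_W\le R+C|\theta|R^2M^2+C\theta^2R^3M^3.
$$
Let $\Gamma$ be a large multiple of $M^2$, and assume
\begin{equation}
|\theta|\,R\,\Gamma(R)\le1.
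\label{adm}
\end{equation}
Then $\|\phi\|_W\le3R/2$ and $|\theta|\|\phi\|_E\le\delta_0/2$. By continuity the solution exists, with these bounds, for all time.

Let $\Omega_{t,\tau}$ be the map $\phi(\tau)\mapsto\phi(t)$. Composing such maps involves balls of radius $R'=4RM(R)$, then $4R'M(R')$, and so on. We enlarge $\Gamma$ finitely many times so that (\ref{adm}) covers these balls too. The maps are analytic and bounded uniformly in $t$ and $\tau$, so Cauchy's estimates make them uniformly Lipschitz. If $t,t'$ have the same sign and $|t'|\ge|t|$, then (\ref{hi}), (\ref{lo}) and (\ref{duh}) give
$$
\|\phi(t')-\phi(t)\|_X\le C_R\,\jt^{-1/6}.
$$
Thus $\Omega_{t,\tau}$ converges uniformly as $t\to\pm\infty$. It also converges uniformly as $\tau\to\pm\infty$, because $\Omega_{t,\tau'}=\Omega_{t,\tau}\Omega_{\tau,\tau'}$ and the last factor tends to the identity. The limits are analytic and obey the same composition law. Hence
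$$
\Omega_\pm\equiv\Omega_{0,\pm\infty}
$$
has the analytic inverse $\Omega_{\pm\infty,0}$.

Let $h(t)=U(t)\phi_\pm$ be a free SD solution with $\|\phi_\pm\|_X<R$, and let $u(0)=\Omega_\pm\phi_\pm$. Since (\ref{red}) is autonomous, $\Omega_{0,\tau}U(t)=U(t)\Omega_{t,\tau+t}$. So the limit defining $\Omega_\pm$ exists along the whole free orbit, and $\Omega_\pm h(t)=u(t)$. By (\ref{hi}), $y$ tends to zero. Therefore $\|f(t)-h(t)\|_E\to0$ as $t\to\pm\infty$, uniformly on the ball. By Cauchy's estimates the same holds for variations of the solution. All four quantities in (\ref{ham}) are conserved, and $\sigma(\delta a,\delta'a)=0$. Evaluating them at $t\to\pm\infty$ proves our main result:

\medskip
{\it For every $\theta_0$ there is a positive increasing function $\Gamma$ with the following property. If $|\theta|\le\theta_0$ and $|\theta|R\,\Gamma(R)\le1$, every NC MCS solution with $\|u(0)\|_X<R$ exists for all time. The maps $\Omega_\pm$ and $\Omega_\pm^{-1}$ are analytic diffeomorphisms from the ball $\|\cdot\|_X<R$ onto open subsets of $X$. Either change of variables $u=\Omega_\pm h$ converts NC MCS theory into the free SD model in ordinary spacetime:}
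\begin{equation}
u(t)=\Omega_\pm U(t)\,\Omega_\pm^{-1}u(0),\qquad
\sigma_{MCS}=\sigma_{SD},\qquad H_{MCS}=H_{SD}.
\label{main}
\end{equation}

The reduced phase space actions then agree up to a boundary term. Condition (\ref{adm}) holds for any $R$ when $\theta$ is small enough, and for any $\theta$ when $R$ is small enough.

We now extract the leading term. By (\ref{red}) and (\ref{duh}), the part of $(f,a)$ quadratic in $h$ is
$$
(f^{(2)},a^{(2)})=Q(h,h)+K(h,h),
$$
for both $\Omega_+$ and $\Omega_-$. It is a superposition of waves $e^{-ik\cdot x}$ with $k=p_1+p_2$, and (\ref{eom}) gives
\begin{equation}
(1-\curl)f^{(2)}=J(h,h),\qquad \curl a^{(2)}=\tfrac12J(h,h).
\label{two}
\end{equation}
The current $J(h,h)$ is conserved because $\curl h=h$. On conserved currents $\curl^2=-\Box=k^2$, and $|1-k^2|\ge1$ by (\ref{den}). This determines $f^{(2)}$.

At fixed $R$, (\ref{mid}) shows that the integral in (\ref{duh}) is $O(\theta^2)$ in $\|\cdot\|_{2,12}$, and that $u-h$ and $y$ are $O(\theta)$ in the same norm. Replacing the arguments of $Q$ and $K$ by $h$ then costs $O(\theta^2)$ in $\|\cdot\|_{2,11}$. In this norm, uniformly for all times,
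\begin{equation}
f^\mu=h^\mu+\theta\,\frac{g^{\mu\rho}+\epsilon^{\mu\nu\rho}\partial_\nu}{1+\Box}\,
\big(\epsilon_{\rho\alpha\beta}\,\epsilon_{ij}\,\partial_ih^\alpha\partial_jh^\beta\big)+O(\theta^2).
\label{map}
\end{equation}
Here expanding the sine in $J$ costs three more derivatives, so the error in the form (\ref{map}) is measured in $\|\cdot\|_{2,7}$; with $J(h,h)$ left unexpanded it is measured in $\|\cdot\|_{2,11}$. This is the covariant first order map. The same bound on the integral in (\ref{duh}) shows that the classical scattering map $S=\Omega_+^{-1}\Omega_-$ obeys
\begin{equation}
\|S\phi-\phi\|_{2,12}\le C_R\,\theta^2.
\label{S}
\end{equation}
To first order, then, there is no scattering at all.

We next show that (\ref{S}) is sharp. For any free solution $h'$, (\ref{eom}) gives
$$
\frac{d}{dt}\,\sigma(h',f)=\int d^2x\,h'\cdot(1-\curl)f=\int d^2x\,h'\cdot J(a+f,f).
$$
Integrate over time and take the part cubic in the incoming field $h$. Uniform convergence permits this, and we find
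\begin{equation}
\sigma\big(h'(0),S^{(3)}h(0)\big)=\lim_{t\to\infty}\int_{-t}^tdx^0\!\int d^2x\;J(h',h)\cdot V,
\qquad V=a^{(2)}+2f^{(2)}.
\label{S3}
\end{equation}

Write $(v\times w)^\mu=\epsilon^{\mu\nu\rho}v_\nu w_\rho$. A mode $e\,e^{-ip\cdot x}$ of either energy sign has $p\times e=ie$. With $\bar e\cdot e=-1$, the projector $\frac12(\curl^2+\curl)$ on it gives
$$
-e^\mu\bar e^\nu=\tfrac12\big(g^{\mu\nu}-p^\mu p^\nu+i\epsilon^{\mu\nu\rho}p_\rho\big).
$$
For two modes with $\gamma\ne\pm1$, put
$$
\eta=e_1\cdot e_2,\quad z=e_1\times e_2,\quad \zeta=-ik\times z,\quad \ell=p_1-p_2,\quad n=p_1\times p_2.
$$
The projector formula gives $|\eta|^2=(1-\gamma)^2/4$. The vectors $k,\ell,n$ are orthogonal, with $k^2=2(1+\gamma)$, $\ell^2=2(1-\gamma)$ and $n^2=1-\gamma^2$. The mode equation gives $p_1\cdot z=i\eta=-p_2\cdot z$. Expanding $(p_1\times e_1)\cdot(p_2\times e_2)=-\eta$ gives $n\cdot z=-(1+\gamma)\eta$. Since $k\times\ell=-2n$ and $k\times n=(1+\gamma)\ell$,
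\begin{equation}
z=\frac{\eta\,(i\ell-n)}{1-\gamma},\qquad
\zeta=\frac{\eta\,\big(i(1+\gamma)\ell-2n\big)}{1-\gamma}.
\label{z}
\end{equation}
It follows that $\bar z\cdot z=\frac14(1-\gamma)(3+\gamma)$ and $\bar z\cdot\zeta=1-\gamma^2$. By (\ref{two}), the pair of modes contributes to $V$ the amplitude
$$
V_{12}=c(\vec p_1,\vec p_2)\left[\frac{\zeta}{k^2}+\frac{4(z+\zeta)}{1-k^2}\right]+(\hbox{a multiple of }k).
$$
As $\bar z\cdot k=0$, we have $\bar z\cdot V_{12}=c\,{\cal F}(\gamma)$, where
\begin{equation}
{\cal F}(\gamma)=\frac{1-\gamma}{2}-\frac{(1-\gamma)(7+5\gamma)}{1+2\gamma}.
\label{F}
\end{equation}

Now choose positive energy momenta $p,q$ with $\vec p\wedge\vec q\ne0$. Let $h$ be the sum of two real wave packets. Their positive frequency amplitudes $\rho_1,\rho_2\ge0$ are smooth, supported near $\vec p$ and $\vec q$ respectively, and positive at these points. The polarizations are chosen smoothly. Let $h'$ be the negative frequency part of the first packet. Consider the part of (\ref{S3}) that is linear in the first packet of $h$ and quadratic in the second. Spatial momentum conservation leaves only one assignment of energy signs, and this part is a positive constant times
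\begin{equation}
\int\prod_{l=1}^4d^2p_l\;\delta^3(p_1+p_2-p_3-p_4)\,
\rho_1(\vec p_1)\rho_2(\vec p_2)\rho_2(\vec p_3)\rho_1(\vec p_4)\,{\cal M}.
\label{pack}
\end{equation}

The kernel ${\cal M}$ has three terms, in which $V$ is formed from $(p_1,p_2)$, $(p_1,-p_3)$ or $(p_2,-p_3)$. The first two are smooth near the forward configuration. In the third, the kernel of $V$ is $O(\theta)$ by (\ref{sinc}), while $J(h',h)$ supplies $c(\vec p_4,\vec p_1)=O(\theta|\vec p_1-\vec p_4|)$. This term vanishes in the forward direction, and ${\cal M}/\theta^2$ is continuous in the momenta and in $\theta$. The energy mismatch has nonzero gradient, because the two group velocities differ. So the delta function in (\ref{pack}) is a positive measure. It is obtained by replacing the limit in (\ref{S3}), which exists, by its Ces\`aro mean.

At $p_1=p_4=p$ and $p_2=p_3=q$, with $\gamma=p\cdot q>1$, the kernel is $c^2[{\cal F}(\gamma)+{\cal F}(-\gamma)]$. That is,
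\begin{equation}
{\cal M}_{\rm forward}=4\sin^2\!\Big(\frac{\theta\,\vec p\wedge\vec q}{2}\Big)\,\frac{2\gamma^2+13}{4\gamma^2-1}.
\label{fwd}
\end{equation}
For any $\theta\ne0$ this is positive for suitable $p,q$, and then (\ref{pack}) is nonzero for narrow packets. For fixed narrow packets, (\ref{pack}) divided by $\theta^2$ has a nonzero limit as $\theta\to0$. We conclude that {\it $S$ differs from the identity for every $\theta\ne0$, and its cubic term is of exact order $\theta^2$.}

Finally, the nonlocal operator in (\ref{map}) cannot be avoided. Suppose that $f=h+\theta Y[h]$, with $a=O(\theta)$, solved (\ref{eom}) to first order for all free $h$, where $Y$ is a polynomial in $h$ and finitely many of its derivatives. By (\ref{two}), its quadratic part on a pair of modes would obey
$$
(1+2\gamma)\,Y_{12}=2(\vec p_1\wedge\vec p_2)(z+\zeta).
$$
Write the polarizations as projections of constant vectors. This is then a polynomial identity on the mass shells, and it extends to complex on-shell momenta. Take
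$$
p_1=(0,i,0),\qquad p_2=(0,-i/2,i\sqrt3/2).
$$
Here $\gamma=-1/2$, so the left side vanishes. On the right, $\vec p_1\wedge\vec p_2=-\sqrt3/2$, and (\ref{z}) gives $z+\zeta=\eta(i\ell-2n)$ with $\ell,n$ independent. Also $\eta\ne0$. Otherwise the null vectors $e_1,e_2$ would be parallel, so $\ell\times e_1=0$ and $\ell$ would be null, whereas $\ell^2=3$. The right side is thus nonzero, a contradiction.

The same conclusion holds in Seiberg-Witten variables. If the ordinary field strength were local in $h$, we could choose the gauge $A=h+O(\theta)$. The first order Seiberg-Witten map, with any of its local ambiguities \cite{hr}, would then make $f$ local in $h$ as well. Hence {\it no local deformation of the Deser-Jackiw map turns NC MCS theory into the free SD model, even at $O(\theta)$.}

We can now compare with the earlier results. The conclusion of \cite{g}, that the theory is free to first order, holds in the sense of (\ref{main}) and (\ref{S}). The map proposed there is local and is therefore excluded. Concretely, it shifts $f^0$ by a quadratic term at fixed $f^i$, so the Gauss law does not become the free SD constraint. The local maps of \cite{gui,hr} necessarily leave a cubic vertex. That vertex cannot be removed locally, but it produces no scattering at first order.

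The computation also separates NC MCS theory from the NC SD models with a cubic Moyal term discussed in \cite{bot,mar,hr}. Their field equation is $(1-\curl)f=\xi J(f,f)$ for a constant $\xi$. There is no field $a$, so the first term of (\ref{F}) is absent and the tree level forward kernel is
$$
\xi^2c^2\,\frac{14-2\gamma^2}{4\gamma^2-1}.
$$
This vanishes whenever $\gamma^2=7$, and (\ref{fwd}) does not. No choice of $\xi$, or of the noncommutativity parameter on the SD side, reproduces the NC MCS amplitude. This supports the inequivalence found in \cite{mar,hr} by comparing an on-shell quantity.

For local scalar theories, analytic and canonical properties of wave and scattering operators are known \cite{st,ms}. Tree amplitudes of topologically massive Yang-Mills theory were computed in \cite{amp}, and the NC ones follow formally on replacing the structure constants by (\ref{c}). We derived (\ref{fwd}) directly in order to tie it to the exact map $S$.

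Our results are classical. They concern localized fields satisfying (\ref{adm}), and they do not cover vortex sectors or $\theta^{0i}\ne0$. In the quantum theory \cite{cap}, (\ref{fwd}) is, up to normalization, the tree level forward amplitude for two photons, so the perturbative $S$-matrix cannot be trivial. Whether $\Omega_\pm$ have quantum counterparts in the presence of UV/IR mixing remains open.

\end{document}
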